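\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\cA}{{\cal A}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cK}{{\cal K}}
\newcommand{\res}{\mathop{\rm res}}

\begin{document}

\begin{center}
{\Large\bf Twistor transform of all tree amplitudes\\[2mm]
in ${\cal N}=4$ SYM theory with the Feynman prescription}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip
\noindent
We compute the twistor transform of all tree superamplitudes in ${\cal N}=4$ SYM theory, with the Feynman prescription at every pole and with no sign factors removed. The N${}^k$MHV amplitude is supported on $k+1$ lines, generically skew, together with at most $k$ further points. At fixed chiral spinors these configurations form a set of dimension at most $5k+4$. We prove that this dimension is attained for $n\ge 4k+3$ particles, however the amplitude is defined where its poles pinch. The amplitude is therefore not supported on rational curves of degree $k+1$, on $k+1$ lines, or on the $2k+1$ intersecting lines found from recursion relations, all of which have dimension $4k+4$. The calculation uses MHV rules with an independent reference spinor in each channel. These write every N${}^k$MHV amplitude with at most $2k$ propagators per term and no spurious poles in the antichiral spinors.

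\tableofcontents

\section{Introduction}

The Parke--Taylor amplitude \cite{PT} and its supersymmetric extension \cite{Nair} depend on the antichiral spinors $\tl_i$ only through momentum conservation. Witten \cite{Witten} observed that a Fourier transform in $\tl_i$, performed in split signature, then places all particles on a line in twistor space. He conjectured that the N${}^k$MHV tree amplitude is supported on curves of degree $k+1$.

Three descriptions of this support have been developed. The first uses connected rational curves \cite{RSV}. The second is the MHV vertex expansion of Cachazo, Svr\v{c}ek and Witten (CSW) \cite{CSW}, with $k+1$ lines. These authors noted that the lines intersect only if delta-function terms are ignored, and that Feynman propagators make them skew (Sect.~2.2 of \cite{CSW2}). The third comes from the BCFW recursion \cite{MS,ACCK}. Korchemsky and Sokatchev \cite{KS} transformed its general solution \cite{DH} and found $2k+1$ intersecting lines. Related nodal curves describe leading singularities \cite{BMS}. In each of the three tree-level descriptions the configurations with given chiral spinors $\lambda_i$ depend on $4k+4$ parameters.

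These results do not say what the transform of the Feynman amplitude is. As explained in \cite{KS}, the $2k+1$ lines appear after certain propagators $1/s$ are replaced by $1/|s|$, which changes the amplitude outside one kinematic region. In \cite{MS} the signs are kept as non-local operators. The CSW diagrams have spurious poles on the real slice, and their formulation in complex twistor space \cite{AM} does not address the real Fourier transform. That the $i\epsilon$ matters in split signature was shown recently in \cite{GLSSW}, where it produces single-minus amplitudes when all $\lambda_i$ are proportional. Their supersymmetric form is given in \cite{BPTW}.

In this paper we keep the $\lambda_i$ pairwise independent and transform the Feynman amplitude itself. It is unambiguous except where its poles pinch the real slice. We call any tempered extension across those points a \emph{completion}. Our main results are the following.
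\begin{description}
\item[(A)] \emph{For all $n\ge4$ and all $k$, the N${}^k$MHV superamplitude has an explicit completion whose twistor transform is supported on $k+1$ lines and at most $k$ further points. The support has dimension at most $5k+4$.}
\item[(B)] \emph{For $k\ge1$ and $n\ge4k+3$, the support of the transform of every completion contains a family of dimension $5k+4$. It consists of $k+1$ arbitrary lines, with one particle between each pair of consecutive lines.}
\end{description}
The least possible dimension of the support is thus exactly $5k+4$ for $n\ge4k+3$. By (B), none of the three earlier descriptions holds for the Feynman amplitude in real twistor space.

To prove (A) we need a form of the amplitude with only physical poles, in which each term depends on few combinations of the $\tl_i$. Local NMHV formulas were found in \cite{Kosower,Polytopes}, and an algorithm that builds local forms from factorization was proposed in \cite{Recon}. We obtain a closed form for all $k$ by giving each channel its own reference spinor. This builds on the interpretation of the CSW rules as an axial gauge of the twistor action \cite{BoMS}, although our proof is purely algebraic.

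After reviewing the MHV case and the Feynman prescription in Sect.~2, we present the NMHV transform in Sect.~3, where the extra point first appears. Section~4 gives the general rules and proves (A), and Sect.~5 proves (B). The algebraic verifications are collected in two appendices.

\section{MHV superamplitude and the Feynman prescription}

\subsection{Twistor transform}

We use helicity scaling to set $\lambda_i=(1,z_i)$, so that $\langle ij\rangle=z_{ij}\equiv z_i-z_j$. The $z_i$ are real, distinct and fixed throughout. For a cyclic interval $I$ of particles, define
\begin{equation}
u_I(z)=\sum_{i\in I}(z-z_i)\tl_i\equiv z\,v_I-w_I\,,\qquad
\chi_I(z)=\sum_{i\in I}(z-z_i)\eta_i\equiv z\,\kappa_I-\omega_I\,. \tag{2.1}
\end{equation}
The pair $(v_I,w_I)$ is the total momentum $P_I$. Its invariant mass $s_I=\sum_{i<j\in I}z_{ij}[ij]$ satisfies
\begin{equation}
s_I=[v_I\,u_I(z)]\,,\qquad [u_I(z)\,u_I(z')]=(z-z')\,s_I\,. \tag{2.2}
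\end{equation}
Momentum conservation gives $u_{\bar I}=-u_I$ for the complement $\bar I$. A \emph{channel} is a pair $\{I,\bar I\}$ with $2\le|I|\le n-2$. Symbols $P,\kappa,\omega$ without a label refer to all $n$ particles, and $\delta^{(8)}(Q)=\delta^{(4)}(\kappa)\delta^{(4)}(\omega)$.

Omitting an overall phase, we write the color-ordered superamplitude as $\cA=(2\pi)^4\delta^{(4)}(P)A$. Its twistor transform is
\begin{equation}
T[\cA]=\int\prod_i\frac{d^2\tl_i}{(2\pi)^2}\,d^4\eta_i\;
e^{i\sum_i([\mu_i\tl_i]+\psi_i\eta_i)}\,\cA\,. \tag{2.3}
\end{equation}
By its support we mean the union of the supports of its Grassmann components in $\mu\in\mathbb R^{2n}$. Multiplication by $i[a\,\tl_j]$ becomes the derivative $a\cdot\partial/\partial\mu_j$. Polynomial factors therefore never enlarge the support.

A twistor line is given by $\mu=L(z)$, with $L(z)=L_0+zL_1$. For the MHV amplitude, $A^{\rm MHV}=\delta^{(8)}(Q)/(z_{12}\cdots z_{n1})$, the bosonic part of the transform is \cite{Witten}
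\begin{equation}
(2\pi)^4\delta^{(4)}(P)\ \longrightarrow\ \int d^4L\,\prod_i\delta^{(2)}(\mu_i-L(z_i))\,. \tag{2.4}
\end{equation}

\subsection{The amplitude as a distribution}

The $\tl_i$ that conserve momentum form a real vector space $E$. On it $A$ is a rational function with simple poles: $A\prod_Is_I$ is a polynomial, where the product runs over all channels.

Let $\Omega\subset E$ be the set of points at which some $\nu\in E$ satisfies $ds_I(\nu)>0$ for all channels with $s_I=0$. This set is open. It contains every point at which the gradients of the vanishing invariants are linearly independent. On $\Omega$ we define the Feynman amplitude as the boundary value
\begin{equation}
A_F(\tl)=A(\tl+i0\,\nu)\,. \tag{2.5}
\end{equation}
It does not depend on $\nu$, because the admissible vectors form a convex cone.

In a narrow tube around $\nu$ we have $|s_I+i\epsilon|\ge c\,|{\rm Im}\,\tl|$, uniformly in $\epsilon\ge0$. The standard theorem on boundary values (Theorem 3.1.15 of \cite{Hor}) then applies. Any sum of terms $N/\prod(s_I+i\epsilon)$ with locally analytic numerators, which equals $A$ at $\epsilon=0$, converges to $A_F$ on $\Omega$. Thus $A_F$ is what Feynman diagrams compute.

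A completion is a tempered distribution on $E$ that equals $A_F$ on $\Omega$.

\section{NMHV superamplitude}

\subsection{Local form}

For three real antichiral spinors, let
\begin{equation}
\Delta(u,v,v')=\lim_{\epsilon\to0^+}\frac{[vv']}{([vu]+i\epsilon)([v'u]+i\epsilon)}
=-\int_0^1d\tau\;(v'-v)\cdot\frac{\partial}{\partial u}\,\frac1{[v_\tau u]+i0}\,, \tag{3.1}
\end{equation}
where $v_\tau=(1-\tau)v+\tau v'$. The second form follows from Feynman parametrization at finite $\epsilon$. It shows that the limit exists as a tempered distribution on all of $\mathbb R^6$.

We show in Sect.~4.2 that, for $n\ge5$,
\begin{align}
\frac{A^{\rm NMHV}}{A^{\rm MHV}}={}&\sum_{I=[a,b-1]} z_{a-1,a}\,z_{b-1,b}\,\frac{\delta^{(4)}(\kappa_I)}{s_I+i0}\notag\\
&-\sum_j\sum_{I=[j+1,b-1]}\frac{z_{b-1,b}}{z_{b-1,j}\,z_{j,b}}\,\delta^{(4)}(\chi_I(z_j))\,
\Delta\big(u_I(z_j),v_I,v_I+\tl_j\big)\notag\\
&-\sum_i\frac{z_{i-1,i}\,z_{i,i+1}}{z_{i-1,i+1}}\,\delta^{(4)}(\eta_i)\,
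\Delta\big(\tl_i,\,z_{i-1,i}\,v_{\{i-1,i\}},\,z_{i+1,i}\,v_{\{i,i+1\}}\big)\,. \tag{3.2}
\end{align}
The first sum counts each channel once, and in the second $2\le|I|\le n-3$. By (2.2) the poles in the second line are $s_I$ and $s_{I\cup j}$. Those in the third line are $s_{i-1,i}$ and $s_{i,i+1}$. The three arguments of each $\Delta$ are independent linear functions on $E$, so (3.2) is a completion as it stands.

\subsection{Twistor transform}

Writing $1/(s+i\epsilon)=-i\int_0^\infty dt\,e^{it(s+i\epsilon)}$ and integrating first over $v$, we find
\begin{equation}
\int d^2u\,d^2v\;\frac{e^{i[Uu]+i[xv]}}{[vu]+i0}=\frac{(2\pi)^2}{[Ux]+i0}\,. \tag{3.3}
\end{equation}
The propagator between two lines is therefore $D(L-L')$, with $D(Y)=(2\pi)^{-2}([Y_0Y_1]+i0)^{-1}$. Together with momentum conservation, the factor $1/(s_I+i0)$ in the first line of (3.2) becomes
\begin{equation}
\int d^4L\,d^4L'\,D(L-L')\prod_{i\in I}\delta^{(2)}(\mu_i-L(z_i))\prod_{i\notin I}\delta^{(2)}(\mu_i-L'(z_i))\,. \tag{3.4}
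\end{equation}
In the second line, $[v_\tau u]=(P_I+\tau p_j)^2$. The factor $-\Delta$ thus gives (3.4) with the delta function of particle $j$ replaced by
\begin{equation}
\int_0^1d\tau\;(L_1-L_1')\cdot\frac{\partial}{\partial\mu_j}\,
\delta^{(2)}\big(\mu_j-\tau L(z_j)-(1-\tau)L'(z_j)\big)\,. \tag{3.5}
\end{equation}

The third line is covered by the general transform of $\Delta$. We use the kernel $(2\pi)^{-6}e^{i[Uu]+i[xv]+i[x'v']}$ and integrate over $u$, $v_\tau$ and $v'-v$. This gives
\begin{equation}
\widehat\Delta(U,x,x')=\frac{(2\pi)^{-2}}{[U,x+x']+i0}\int_0^1d\tau\;
\big(U\cdot\partial\,\delta^{(2)}\big)\big(x'-\tau(x+x')\big)\,. \tag{3.6}
\end{equation}
Where $x,x'\ne0$, this is supported on the half-cone ${\cal C}=\{x'=cx,\ c>0\}$. Near ${\cal C}$ the $\tau$ integral equals $[x+x',U]\,\delta'([xx'])$. The pole cancels, leaving
\begin{equation}
\widehat\Delta=-(2\pi)^{-2}\,\delta'([xx'])\qquad\text{near }{\cal C}\,. \tag{3.7}
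\end{equation}
A distribution of the same form appears in the five-point example in Appendix B of \cite{KS}.

\subsection{Geometric interpretation}

The first line of (3.2) is supported on two skew lines. In the second line, particle $j$ has left the lines. They cross the plane $z=z_j$ at two points, and (3.5) places the particle on the segment between these points. In the third line, $n-3$ particles are collinear, and the displacements of particles $i-1$ and $i+1$ from their line are parallel. The last two types of configuration have nine parameters, one more than a pair of lines.

To see why MHV diagrams miss the extra point, use Schwinger parameters to write
\[
\Delta=-{\rm sgn}[vv']\int d^2y\,e^{i[yu]}\,,
\]
where $y$ runs over the cone spanned by $v$ and $v'$. Let $\vartheta\in(-\pi,\pi)$ be the angle from $v$ to $v'$, and let $\varphi(v,y)\in[0,2\pi)$ be the angle from $v$ to $y$. The combination $\vartheta+\varphi(v',y)-\varphi(v,y)$ equals $2\pi\,{\rm sgn}[vv']$ inside the cone and vanishes outside. Hence
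\begin{equation}
\Delta=f(u,v)-f(u,v')-2\pi\,\vartheta(v,v')\,\delta^{(2)}(u)\,, \tag{3.8}
\end{equation}
where $f$ is the Fourier transform of $\varphi/2\pi$.

The first two terms depend only on $P_I$ or only on $P_{I\cup j}$, like MHV diagrams. At the level of rational functions this is a partial fraction identity of the kind used in \cite{Kosower}. The last term is supported where both internal momenta are null and have the chiral spinor $\lambda_j$. This is the half-collinear kinematics of \cite{GLSSW}, now reached by internal lines at generic external $\lambda_i$.

\section{All non-MHV superamplitudes}

\subsection{Diagram rules}

Our starting point is the MHV vertex expansion, proved for all tree superamplitudes in \cite{EFK}. Fix an antichiral spinor $r$, and define $\xi_I$ by $[u_I(\xi_I)\,r]=0$. In our variables the expansion reads
\begin{equation}
A^{{\rm N}^k{\rm MHV}}=\delta^{(8)}(Q)\sum_{\rm trees}\ \prod_{\rm vertices}\frac1{\prod_a(\zeta_a-\zeta_{a+1})}\ \prod_{\rm edges}\frac{\delta^{(4)}(\chi_I(\xi_I))}{s_I}\,. \tag{4.1}
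\end{equation}
The trees are planar and have $k+1$ vertices of valence at least three. The $\zeta_a$ are the values $z_i$ or $\xi_I$ of the legs of a vertex, in cyclic order.

We now choose an independent spinor $r_I=r_{\bar I}$ for each channel, and a spinor $r_j$ for each particle. For a channel, $\xi_I$ is defined by $[u_I(\xi_I)\,r_I]=0$.

A \emph{diagram} is a planar tree with external legs $1,\dots,n$. Its vertices are black, of any valence $\ge2$, or white, of valence three. Cutting it at the black vertices leaves \emph{clusters}, each of which is a single edge or a tree of white vertices. We impose two conditions.
\begin{itemize}
\item A cluster contains at most one external leg.
\item If it contains none, one of its edges is \emph{marked}. This edge must lie in a channel. Different markings count as different diagrams.
\end{itemize}
The external leg $j$ or the marked edge $I$ is the \emph{root} of the cluster. It fixes the \emph{position} of the cluster, $\zeta=z_j$ or $\zeta=\xi_I$. Every other edge of the cluster is oriented towards the root and labeled by the set $I$ of legs behind it.

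We omit diagrams in which a two-valent vertex joins two marked edges. In all other diagrams, clusters that meet at a black vertex have different positions. The weight of a diagram is $\delta^{(8)}(Q)$ times the following factors:
\begin{itemize}
\item $1/s_I$ for a marked edge;
\item $1/[u_I(\zeta)\,r_I]$ for an oriented edge in a cluster at position $\zeta$;
\item $[r_I\,r_J]$ for a white vertex with incoming edges $I$ and $J$, where the interval $J$ directly follows $I$;
\item $1/\prod_a(\zeta_a-\zeta_{a+1})$ for a black vertex, with the adjacent clusters taken in cyclic order;
\item for a cluster with $m$ ends on black vertices, $\prod\delta^{(4)}(\chi_I(\zeta))$ over any $m-1$ of these ends, where $I$ is the set of legs reached through the end.
\end{itemize}
The last factor is independent of the omitted end because of $\delta^{(8)}(Q)$. The weight has degree zero in each reference spinor. An internal edge with $I=\{j\}$ occurs exactly when leg $j$ ends on a two-valent vertex, and we denote the set of such $j$ by $\cP$.

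\emph{For generic reference spinors, the sum of the diagrams with $k+1$ black vertices equals $A^{{\rm N}^k{\rm MHV}}$.}

Indeed, we prove in Appendix A that the sum is independent of each reference spinor separately. We may therefore set them all equal to $r$. Diagrams with a white vertex then vanish. The remaining ones have no two-valent vertices and reproduce (4.1).

We shall use two counting relations. Since the diagram is a tree,
\begin{equation}
\sum_{\rm clusters}(m-1)=k\,. \tag{4.2}
\end{equation}
A cluster has $2m-2$ internal edges if it contains an external leg, and $2m-3$ otherwise. A diagram thus has at most $2k$ internal edges, whatever the value of $n$.

\subsection{Local form}

Fix real numbers $\xi_I$, one for each channel, distinct from each other and from the $z_i$. Choose
\begin{equation}
r_I=u_I(\xi_I)\,,\qquad r_j=\tl_{j+1}\,. \tag{4.3}
\end{equation}
By (2.2), the weight of an oriented edge becomes
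\begin{equation}
\frac1{(\zeta-\xi_I)\,s_I}\quad\text{for a channel},\qquad
\frac{z_{j,j+1}}{(\zeta-z_j)\,s_{j,j+1}}\quad\text{for }I=\{j\}\,. \tag{4.4}
\end{equation}
All positions are now constants, independent of $\tl$. Each diagram $\Gamma$ has the form
\begin{equation}
A_\Gamma=\frac{G_\Gamma(\eta)\,N_\Gamma(\tl)}{\prod_es_e\ \prod_{j\in\cP}s_{j,j+1}}\,. \tag{4.5}
\end{equation}
Here $e$ runs over the edges that lie in channels, $N_\Gamma$ is the product of the white vertices, and $G_\Gamma$ is a constant times the Grassmann delta functions. There are at most $2k$ denominators, and all of them are physical.

To derive (3.2), take $k=1$ and let $\xi_I\to\infty$, so that $r_I=v_I$. There is one cluster with $m=2$. If it is a marked edge with $I=[a,b-1]$, its weight relative to $A^{\rm MHV}$ is
\[
\frac{z_{a-1,a}\,z_{b-1,b}\;\delta^{(4)}(\chi_I(\xi_I))}{(z_{a-1}-\xi_I)(\xi_I-z_a)(z_{b-1}-\xi_I)(\xi_I-z_b)\,s_I}\,,
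\]
which tends to the first line of (3.2).

Otherwise the cluster is a white vertex with root $j$ and incoming edges $I=[j+1,b-1]$ and $J=[b,j-1]$. The black vertices give the relative factor $z_{b-1,b}/(z_{b-1,j}z_{j,b})$. If $I$ and $J$ are both channels, the cluster gives $\delta^{(4)}(\chi_I(z_j))[v_Iv_J]/(s_Is_J)$ with $v_J=-v_I-\tl_j$. This is the second line. The two diagrams with $I=\{i\}$ or $J=\{i\}$ add up to
\[
-\frac{z_{i-1,i}\,z_{i,i+1}}{z_{i-1,i+1}}\,\frac{\delta^{(4)}(\eta_i)}{[i\,r_i]}
\left(\frac{[r_i\,v_{\{i-1,i\}}]}{[i-1\ i]}+\frac{[r_i\,v_{\{i,i+1\}}]}{[i\ i+1]}\right),
\]
which is the third line by the Schouten identity.

\subsection{Twistor transform}

Replace each denominator $s$ in (4.5) by $s+i\epsilon$. By Sect.~2.2, the sum over diagrams converges to $A_F$ on $\Omega$. Now assign a line $L_V$ to every vertex $V$, identifying the two ends of each one-particle edge. Let $V(i)$ be the vertex on which leg $i$ ends, and let $D_\epsilon$ be the Fourier transform of $1/(P^2+i\epsilon)$. Inserting it for each edge, we obtain
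\begin{align}
T[\cA_{\Gamma,\epsilon}]={}&T[G_\Gamma]\;N_\Gamma\prod_{j\in\cP}\frac1{s_{j,j+1}+i\epsilon}\notag\\
&\times\int\prod_Vd^4L_V\prod_{e=(VV')}D_\epsilon(L_V-L_{V'})\prod_i\delta^{(2)}\big(\mu_i-L_{V(i)}(z_i)\big)\,. \tag{4.6}
\end{align}
In the first line, $N_\Gamma$ acts as a differential operator and each $1/(s_{j,j+1}+i\epsilon)$ as a convolution in $\mu_j,\mu_{j+1}$. The factor $T[G_\Gamma]$ is a Grassmann delta function. It puts the $\psi_i$ on odd lines, one for each black vertex, and makes the lines at the ends of a cluster agree at its position.

To find the support, we introduce a Schwinger parameter $t>0$ for each denominator. At fixed $t$ the $\tl$ integral is Gaussian. It is supported on those $\mu$ for which the phase has a stationary point in $E$. For $i\in I$, (2.2) gives $\delta s_I=[\delta\tl_i\,u_I(z_i)]$. The stationarity conditions are therefore
\begin{align}
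&L_V(z)-L_{V'}(z)=t_e\,u_I(z)\qquad\text{for }e=(VV')\text{ with $V$ on the side of }I\,,\notag\\
&\mu_i=L_{V(i)}(z_i)+t_i\,z_{i,i+1}\tl_{i+1}-t_{i-1}\,z_{i-1,i}\tl_{i-1}\,, \tag{4.7}
\end{align}
where $t_i=0$ unless $i\in\cP$. The support of (4.6) lies in the closure $Z_\Gamma$ of the set of all such $\mu$, and $Z_\Gamma$ does not depend on $\epsilon$.

A completion with the same property is obtained by replacing each $(s+i\epsilon)^{-1}$ by $(s+i\epsilon)^{\sigma-1}$. For ${\rm Re}\,\sigma<1$ the Schwinger argument is unchanged. By analyticity, the support lies in $Z_\Gamma$ for all $\sigma$. For ${\rm Re}\,\sigma>1$ we can let $\epsilon\to0$.

We now use Bernstein's theorem \cite{Bernstein}: for a real polynomial $F$, the function $|F|^\sigma$ restricted to a component of $\{F\ne0\}$ continues meromorphically in $\sigma$ as a tempered distribution. We apply it to the product of the denominators and take the constant term of the Laurent series at $\sigma=0$. Continuation preserves the bound on the support. On $\Omega$ there is no pole in $\sigma$, and the value at $\sigma=0$ is the boundary value (2.5). The sum over $\Gamma$ is thus a completion, and its transform is supported in $\bigcup_\Gamma Z_\Gamma$.

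\subsection{Geometric interpretation}

We associate one line with each black vertex. For the two-valent vertex on a leg $j\in\cP$, we take the line through the twistors of particles $j$ and $j+1$. For every other black vertex we take $L_V$. By (4.7), these $k+1$ lines contain all particles except the roots of clusters with $m\ge2$. By (4.2), there are at most $k$ such roots.

When $\cP$ is empty, the extra points have a simple location. Consider a cluster with root $j$. Since $u_{\{j\}}(z_j)=0$, momentum conservation at each of its white vertices $V$ reads
\begin{equation}
\sum_{e=(VV')}\frac{L_{V'}(z_j)-L_V(z_j)}{t_e}=0\,. \tag{4.8}
\end{equation}
Each $L_V(z_j)$ is thus a weighted average of its neighbors. Consequently, particle $j$ lies in the convex hull of the $m$ points at which the adjacent lines cross the plane $z=z_j$.

Finally, we count parameters for arbitrary $\cP$. The solutions $\mu$ of (4.7) are determined by the following data.
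\begin{itemize}
\item For each $j\in\cP$: the point $\mu_j$, the direction of $\tl_j$ and the size of $t_j\tl_j$. This makes four parameters.
\item For every other black vertex: the line $L_V$, again four parameters.
\item For each root $j$ of a cluster with $m\ge2$: the point $L_{V(j)}(z_j)$.
\end{itemize}
The last point needs at most $m-1$ new parameters. This is clear for $m\ge3$. For $m=2$ with both edges in channels, the point lies on a segment by (4.8). For $m=2$ with one edge equal to $\{i\}$, it differs from $L_V(z_j)$ by a multiple of $\tl_i$, where $V$ is the other black vertex. The direction of $\tl_i$ has already been counted.

By (4.2) the total is at most $4(k+1)+k$. The set is semialgebraic, so its closure has the same dimension, and $\dim Z_\Gamma\le5k+4$. This proves (A).

\section{Minimality of the support}

The extra points might conceivably cancel between diagrams, or disappear for another choice of completion. In this section we exclude both possibilities.

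Let $n\ge4k+3$, and split the particles, in cyclic order, as
\[
C_0,\ j_1,\ C_1,\ j_2,\ \dots,\ j_k,\ C_k\,,
\]
where each $C_e$ is an interval of at least three particles. For $e=1,\dots,k$, let $I_e$ consist of all particles before $j_e$, and let $I'_e=I_e\cup j_e$. We call these $2k$ channels \emph{special}, and set
\begin{equation}
u_e=u_{I_e}(z_{j_e})\,,\quad v_e=v_{I_e}\,,\quad v'_e=v_{I'_e}\,,\qquad
s_{I_e}=[v_eu_e]\,,\quad s_{I'_e}=[v'_eu_e]\,. \tag{5.1}
\end{equation}

The $3k+2$ spinors formed by $P$ and the $u_e,v_e,v_e'$ are independent linear functions of the $\tl_i$. They have the same span as the total momenta of the $C_e$ and the $\tl_{j_e}$. We complete them to a coordinate system by further linear functions $y$. The Fourier conjugates of $u_e,v_e,v'_e,y$ are denoted by $U_e,x_e,x'_e,y^*$.

The equation $y^*=0$ says that each $C_e$ lies on a line $L_e$. On this subspace,
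\begin{equation}
x_e=L_{e-1}(z_{j_e})-\mu_{j_e}\,,\qquad x'_e=\mu_{j_e}-L_e(z_{j_e})\,. \tag{5.2}
\end{equation}
The family in (B) is
\begin{equation}
\cV=\{\,y^*=0,\ (x_e,x'_e)\in{\cal C}\text{ for all }e\,\}\,. \tag{5.3}
\end{equation}
Here each $j_e$ lies strictly between $L_{e-1}$ and $L_e$, and $\dim\cV=4(k+1)+k$.

Let $\tilde A$ be any completion. Consider the polynomial
\begin{equation}
H=\prod_e[v_ev'_e]\prod_{K\ \text{not special}}s_K\,. \tag{5.4}
\end{equation}
Where $H\ne0$, only special invariants can vanish, and their gradients are independent. These points therefore belong to $\Omega$. At them,
\[
H\tilde A=g_0\prod_e\Delta(u_e,v_e,v'_e)\,,\qquad g_0=A\prod_{{\rm all}\ I}s_I\,,
\]
and $g_0$ is a polynomial. The difference between the two sides is a tempered distribution supported on $H=0$. It has finite order, so some power $H^N$ annihilates it (Theorem 2.3.3 of \cite{Hor}). We obtain an identity on all of $E$,
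\begin{equation}
H^{N+1}\tilde A=g\prod_e\Delta(u_e,v_e,v'_e)\,,\qquad g=H^Ng_0\,. \tag{5.5}
\end{equation}

Multiplication by $H^{N+1}$ does not enlarge the twistor support. It therefore suffices to find $\cV$ in the support of the transform of the right-hand side. By (3.7), near a point of $\cV$ this transform is a nonzero constant times
\begin{equation}
g(\partial)\Big[\delta(y^*)\prod_e\delta'([x_ex'_e])\Big]\,, \tag{5.6}
\end{equation}
where $g(\partial)$ is the differential operator corresponding to $g$. The bracket does not depend on the $U_e$. Only the restriction of $g$ to the subspace $W=\{u_1=\dots=u_k=0\}$ of $E$ contributes.

Appendix B establishes two facts.
\begin{enumerate}
\item The restriction $g|_W$ is not zero.
\item The linear map $h\mapsto h(\partial)\,\delta'([xx'])$, from polynomials $h(v,v')$ to distributions on any neighborhood of a point of ${\cal C}$, is injective.
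\end{enumerate}
Expand a nonzero Grassmann component of $g|_W$ as $\sum_ah_a(v,v')\,y^a$. Different monomials $y^a$ give linearly independent derivatives of $\delta(y^*)$. A tensor product of injective maps is injective, so a nonzero $h_a$ cannot annihilate $\prod_e\delta'([x_ex'_e])$ near any point of $\cV$. Hence (5.6) vanishes in no neighborhood of any point of $\cV$. This proves (B).

We can now compare with the earlier descriptions. The configurations of \cite{KS} are parametrized by one line and $k$ pairs of spinors, which makes $4k+4$ parameters. A set of $k+1$ lines has the same number. Genus zero curves of degree $k+1$ with $n$ marked points, reducible ones included, have $4k+4+n$ parameters. Fixing generic $z_i$ leaves at most $4k+4$. None of these families can contain $\cV$.

\section{Discussion and conclusions}

We have transformed all tree superamplitudes without changing the sign of any propagator and without restricting the signs of the invariants. The lines that carry the particles are the $k+1$ lines of the MHV vertex expansion. In addition, up to $k$ particles lie off these lines, and Sect.~5 shows that this cannot be avoided. As noted in Appendix B, the lower bound already holds for suitable pure gluon amplitudes.

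There is no conflict with the differential equations of \cite{Witten,CSW2}, or with the formulas of \cite{RSV,KS}, as statements about rational functions away from their poles. The extra points come from contact terms such as the one in (3.8). Result (B) also shows that no prescription for the spurious poles of (4.1) reproduces $A_F$, as long as each diagram remains a tempered distribution in its own internal momenta. Such a sum would be supported on $k+1$ lines.

Two limitations should be stated. First, we have kept the $z_i$ distinct, so the terms of \cite{GLSSW,BPTW} with half-collinear external particles are not included. Second, for $k\ge2$ we have not shown that the limit $\epsilon\to0$ exists at the pinch points. There we used a finite part, which may depend on the choices (4.3). No subtraction is needed for $k=1$, and (B) holds for every completion. It remains open whether a canonical completion exists for all $k$, and whether the extra points have an interpretation in twistor string theory.

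\appendix

\section{Appendix: Independence of the reference spinors}

The proof is a Ward identity for currents of Berends--Giele type \cite{BG}. We sum over all numbers of black vertices. The sums are finite because the Grassmann degree is bounded.

\subsection*{Currents}

Cut an internal edge and keep the side that carries the interval $I$. We call the result a branch. To each black vertex in it we assign $\delta^{(4)}(\chi_K(\zeta))$. Here $K$ is the set of legs behind the vertex as seen from the cut, and $\zeta$ is the position of the adjacent cluster on the side of the cut.

When two branches are glued, the cut cluster has $m$ such factors, with arguments adding up to $\zeta\kappa-\omega$. Multiplication by $\delta^{(4)}(\kappa)$ turns them into $\delta^{(8)}(Q)$ and the $m-1$ factors of Sect.~4.1.

Let $S_I(z)$ be the sum of the branches whose cut cluster has no root in the branch. This cluster is placed at $z$, and the weight of the cut edge is left out. Let $\alpha_{I,p}$ be the sum of the branches whose cut cluster has its root in the branch or on the cut edge, at position $p$. Here the weight of the cut edge is included. For one particle we set $\alpha_{j,z_j}=1$.

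The possible values of $p$ are the $z_j$ with $j\in I$ and the $\xi_K$ with $K\subseteq I$. We set $\alpha_{I,p}=0$ for all other $p$. Disjoint intervals have no value in common, except that $I$ and $\bar I$ share $\xi_I$.

Write $I=JK$ for a splitting into two consecutive intervals. The diagram rules give
\begin{align}
&S_I=M_I+\sum_{I=JK}[b_J\,b_K]\,,\qquad b_I=\frac{r_I\,S_I}{[u_I\,r_I]}\,, \tag{A.1}\\
&M_I(z)=\delta^{(4)}(\chi_I(z))\sum_{l\ge1}\ \sum_{I=J_1\cdots J_l}\ \sum_{p_1,\dots,p_l}
\frac{\alpha_{J_1,p_1}\cdots\alpha_{J_l,p_l}}{(z-p_1)(p_1-p_2)\cdots(p_l-z)}\,. \tag{A.2}
\end{align}
For $|I|\ge2$ they also give
\begin{align}
&\alpha_{I,\xi_I}=\frac{S_I(\xi_I)}{s_I}\,,\qquad
\alpha_{I,p}=-\frac{[\beta_{I,p}\,r_I]}{[u_I(p)\,r_I]}\quad(p\ne\xi_I)\,, \tag{A.3}\\
&\beta_{I,p}=\sum_{I=JK}\big(\alpha_{J,p}\,b_K(p)-b_J(p)\,\alpha_{K,p}\big)\,. \tag{A.4}
\end{align}
The minus sign in (A.3) comes from $u_{\bar I}=-u_I$. For $I=\bar\jmath$, the complement of particle $j$, we have $r_I=r_j$ and there is no term with $p=\xi_I$.

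By induction, every component of $\chi_I(z)$ annihilates $S_I(z)$, and every component of $\chi_I(p)$ annihilates $\alpha_{I,p}$. Since $\chi_I(z)=\chi_I(p)+(z-p)\kappa_I$, the term $l=1$ in (A.2) is the polynomial
\begin{equation}
-\delta^{(4)}(\kappa_I)\sum_p(z-p)^2\,\alpha_{I,p}\,. \tag{A.5}
\end{equation}
Its term $p=\xi_I$ vanishes at $z=\xi_I$, in agreement with our omission of doubly marked diagrams. In particular, $S_j=-(z-z_j)^2\delta^{(4)}(\eta_j)$.

\subsection*{Ward identity}

We claim that $S_I$ has only simple poles, with
\begin{equation}
\res_{z=p}S_I=[u_I(p)\,\beta_{I,p}]\,. \tag{A.6}
\end{equation}
For $|I|\le n-2$, this implies
\begin{equation}
\res_{z=p}b_I=u_I(p)\,\alpha_{I,p}+\beta_{I,p}\,. \tag{A.7}
\end{equation}
For $p\ne\xi_I$, (A.7) follows from the Schouten identity $r[u\beta]=\beta[ur]-u[\beta r]$. For $p=\xi_I$, it follows from (2.2) and $\beta_{I,\xi_I}=0$.

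For one particle, both sides of (A.6) and (A.7) vanish. Assume that they hold for all intervals shorter than $I$. Only the terms $l\ge2$ of (A.2) have poles. Using $\alpha_{J,p}\,\delta^{(4)}(\chi_I(p))=\alpha_{J,p}\,\delta^{(4)}(\chi_K(p))$, we find
\[
\res_pM_I=\sum_{I=JK}\big(\alpha_{J,p}M_K-M_J\alpha_{K,p}\big)\,,
\]
with all functions evaluated at $p$. By (A.7), the residue of $\sum[b_Jb_K]$ is
\[
\sum_{I=JK}\big(\alpha_{J,p}[u_Jb_K]-[u_Kb_J]\alpha_{K,p}\big)
+\sum_{I=JK}\big([\beta_{J,p}b_K]+[b_J\beta_{K,p}]\big)\,.
\]
The last sum runs over splittings of $I$ into three intervals. The terms with $\alpha$ in the middle cancel, and the others give
\[
\sum_{I=JK}\big(\alpha_{J,p}(S_K-M_K)-(S_J-M_J)\alpha_{K,p}\big)\,.
\]
Adding the contributions and using $S_K=[u_Kb_K]$ and $u_I=u_J+u_K$, we obtain (A.6).

\subsection*{Change of one reference spinor}

For $|I|\ge2$, let $S^\circ_I$ be $S_I$ without the term (A.5). Let $\alpha^\circ_{I,p}$ be given by (A.3) with $S^\circ_I$ in place of $S_I$. Neither $S^\circ_I$ nor $\beta_{I,p}$ involves $r_I$, and (A.6) holds for $S^\circ_I$.

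The diagrams with exactly one edge in the channel $I$ add up to
\begin{equation}
F_1=\delta^{(4)}(\kappa)\Big[\frac{S^\circ_I(\xi_I)S^\circ_{\bar I}(\xi_I)}{s_I}
+\sum_{p\ne\xi_I}\big(\alpha_{I,p}S^\circ_{\bar I}(p)+S^\circ_I(p)\,\alpha_{\bar I,p}\big)\Big]\,. \tag{A.8}
\end{equation}
Two edges in this channel must be joined by a two-valent vertex. By (A.5), such diagrams give
\begin{equation}
F_2=-\delta^{(4)}(\kappa)\,\delta^{(4)}(\kappa_I)\sum_{p,p'}(p-p')^2\,\alpha^\circ_{I,p}\,\alpha^\circ_{\bar I,p'}\,. \tag{A.9}
\end{equation}
Diagrams with more edges in the channel contain $\delta^{(4)}(\kappa_I)$ twice and vanish.

Let $r,r'$ be two values of $r_I$, and let $\xi,\xi'$ be the corresponding values of $\xi_I$. The kernel
\begin{equation}
\cK(z)=\frac{[rr']}{[u_I(z)\,r]\,[u_I(z)\,r']} \tag{A.10}
\end{equation}
is symmetric under $I\leftrightarrow\bar I$ and falls off as $z^{-2}$. Its residues at $\xi$ and $\xi'$ are $1/s_I$ and $-1/s_I$. By (A.6) and the Schouten identity,
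\[
\res_p\,\cK S^\circ_I=\alpha_{I,p}(r)-\alpha_{I,p}(r')\,.
\]
Hence $F_1(r)-F_1(r')$ is the sum of the finite residues of $\delta^{(4)}(\kappa)\,\cK S^\circ_IS^\circ_{\bar I}$. Similarly, for a quadratic polynomial $f$, the change in $\delta^{(4)}(\kappa_I)\sum_pf(p)\alpha^\circ_{I,p}$ is the sum of the finite residues of $\delta^{(4)}(\kappa_I)\,\cK fS^\circ_I$.

It remains to check the behavior at infinity. Consider a term of $S^\circ_I$ whose cut cluster has $m$ black ends. It contains $m$ Grassmann factors of order $z^4$, $m$ vertex factors of order $z^{-2}$, and $2m-2$ edges of order $z^{-1}$. It is therefore $O(z^2)$.

Multiplying $S_I^\circ$ by $\delta^{(4)}(\kappa_I)$, or $S^\circ_IS^\circ_{\bar I}$ by $\delta^{(4)}(\kappa)$, makes one Grassmann factor independent of $z$. Both integrands are then $O(z^{-2})$, and their residues sum to zero. Thus $F_1$ is independent of $r_I$. So is $F_2$, since the argument applies to each of its two factors, with $\delta^{(4)}(\kappa)\delta^{(4)}(\kappa_I)=\delta^{(4)}(\kappa)\delta^{(4)}(\kappa_{\bar I})$.

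Finally, $r_j$ occurs only in diagrams with $j\in\cP$. These add up to $\delta^{(4)}(\kappa)\sum_pS_j(p)\,\alpha_{\bar\jmath,p}$. We apply the same argument to $\delta^{(4)}(\kappa)\,\cK S_jS^\circ_{\bar\jmath}$. The kernel now has a double pole at $z_j$, which is cancelled by the double zero of $S_j$. This completes the proof.

\section{Appendix: The two facts used in Sect.~5}

\subsection*{The polynomial $g$ does not vanish on $W$}

We first show that $H|_W\ne0$. The factors $[v_ev'_e]$ are nonzero because $v_e$ and $v'_e$ are coordinates on $W$.

Suppose that $s_K=[w_Kv_K]$ vanishes identically on $W$. Then some combination $\sum_{i\in K}\ell(z_i)\tl_i$, with $\ell$ a nonzero affine function, is a linear combination of $P$ and the $u_e$. The coefficients of $\tl_i$ in the latter are given on each $C_e$ by an affine function $\ell_e(z_i)$. Moreover, $\ell_{e-1}$ and $\ell_e$ agree at $z_{j_e}$, where their common value is the coefficient of $\tl_{j_e}$.

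Since $|C_e|\ge3$, two points of $C_e$ lie both inside or both outside $K$. So each $\ell_e$ equals $\ell$ or $0$. The function $\ell$ has at most one zero. If all $\ell_e$ coincide, then $|K|\le1$ or $|K|\ge n-1$, and $K$ is not a channel. Otherwise the $\ell_e$ change at exactly one $j_e$, where $\ell(z_{j_e})=0$, and $K$ is special. Hence $H|_W\ne0$.

It remains to show that $A\prod_es_{I_e}s_{I'_e}$ does not vanish on $W$. Near a generic point of $W$, the $2k$ special invariants can be used as coordinates transverse to $W$, and the other invariants are nonzero. The quantity we need is the Laurent coefficient of $1/\prod_es_{I_e}s_{I'_e}$ in $A$. A diagram (4.5) contributes to it only if it has all $2k$ special denominators.

A diagram has at most $2k$ denominators, and no special channel is a two-particle channel. The special channels are therefore exactly its internal edges, which fixes the tree. The $k+1$ vertices that carry the $C_e$ have valence at least four and must be black. The other $k$ vertices are white, with roots $j_e$.

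On $W$, (4.3) makes $r_{I_e}$ and $r_{I'_e}$ nonzero multiples of $v_e$ and $v'_e$. The coefficient is thus a nonzero constant times
\begin{equation}
\delta^{(8)}(Q)\prod_e[v_ev'_e]\;\delta^{(4)}(\chi_{I_e}(z_{j_e}))\,. \tag{B.1}
\end{equation}
The $k+2$ linear forms $\kappa,\omega,\chi_{I_e}(z_{j_e})$ are independent, so (B.1) is nonzero. Its pure gluon components are proportional to the fourth powers of the maximal minors of these forms. At least one of them is therefore nonzero as well.

\subsection*{Injectivity}

Let $q=[xx']$. The distribution $\delta'(q)$ is proportional to $(q+i0)^{-2}-(q-i0)^{-2}$. Suppose that $h(\partial)\delta'(q)$ vanishes near a point of ${\cal C}$. Then the rational function $h(\partial)q^{-2}$ has no discontinuity across an open piece of the quadric $q=0$.

The quadric is irreducible, so this function has no pole and is a polynomial. All its homogeneous components have negative degree, and hence $h(\partial)q^{-2}=0$.

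This identity of rational functions continues to Euclidean signature. There it says that $h(\partial)$, applied to a regularization of $q^{-2}$, is supported at the origin. The four-dimensional Fourier transform of $q^{-2}$ is a nonzero multiple of $\log p^2$, up to a constant. So $h(p)\log p^2$ is a polynomial, which forces $h=0$.

\end{document}
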